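\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{\mathit{ql}}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quasi-local algebras and Cartan subalgebras]{A short proof that quasi-local algebras of expander graphs have no Cartan subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Braga, \v{S}pakula and Vignati: for a coarse disjoint union of expander graphs, no copy of $\ell_\infty$ is a Cartan subalgebra of the quasi-local algebra. One further step rules out all Cartan subalgebras, which answers a question of theirs.
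\end{abstract}

\maketitle

\section{Introduction}

This note concerns Cartan subalgebras of the quasi-local algebra $\cstql(X)$ of a uniformly locally finite metric space $X$. This algebra contains the uniform Roe algebra $\cstu(X)$, in which $\ell_\infty(X)$ is always Cartan. The two algebras are equal if $X$ has property A (\cite{SZ}), but Ozawa proved that they differ for expanders (\cite[Corollary C]{Oz}). Braga, \v{S}pakula and Vignati then showed that for expanders $\cstql(X)$ has no Cartan subalgebra which is even abstractly isomorphic to $\ell_\infty$ (\cite{BSV}). Our aim is to prove their theorem by elementary means.

We begin with the definitions. For $S\subseteq X$, write $\chi_S$ for the projection of $\ell_2(X)$ onto $\ell_2(S)$. A bounded operator $a$ on $\ell_2(X)$ is \emph{quasi-local} if for each $\eps>0$ there is $r>0$ such that $\|\chi_Sa\chi_T\|\leq\eps$ whenever $d(S,T)>r$. These operators form the \cstar-algebra $\cstql(X)$, which contains $\ell_\infty(X)$ and the compact operators.

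A \emph{normalizer} of a \cstar-subalgebra $A$ of a unital \cstar-algebra $B$ is an element $v\in B$ with $vAv^*\cup v^*Av\subseteq A$. We call $A$ a \emph{Cartan subalgebra} if it is maximal abelian, there is a faithful conditional expectation $E\colon B\to A$, and the normalizers generate $B$. Products, adjoints and scalar multiples of normalizers are normalizers, so the last condition says that finite sums of normalizers are dense in $B$.

A sequence $(X_n)_n$ of finite graphs of uniformly bounded degree, with $|X_n|\to\infty$, is a sequence of \emph{expander graphs} if there is $h>0$ such that every $S\subseteq X_n$ with $|S|\leq|X_n|/2$ has at least $h|S|$ neighbors outside $S$. Their \emph{coarse disjoint union} is $X=\bigsqcup_nX_n$, with any metric which extends the path metrics and satisfies $d(X_n,X\setminus X_n)\to\infty$.\footnote{As the $X_n$ are finite, this is equivalent, by the triangle inequality, to asking that $d(X_n,X_m)\to\infty$ as $n,m\to\infty$ with $n\neq m$.}

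\begin{theorem}[{\cite[Theorem 1.1]{BSV}}]\label{ThmMain}
If $X$ is a coarse disjoint union of expander graphs, then no Cartan subalgebra of $\cstql(X)$ is isomorphic to $\ell_\infty$.
\end{theorem}

The only earlier proof we know is the original one. It uses work of White and Willett (\cite{WW}) to realize $\cstql(X)$ as the uniform Roe algebra of a coarse space, and the rigidity theory of \cite{BBFKVW} to find a large metrizable part of that space. The Cartan subalgebra is aligned with the blocks $X_n$ by a perturbation argument based on the Johnson--Parrott theorem (\cite{JP}). A refinement of Ozawa's random subspace construction then embeds a product of matrix algebras of unbounded size into the uniform Roe algebra of the metrizable part, contradicting \cite[Theorem A]{Oz}. Metrizability cannot be dropped from this last step, by \cite[Theorem A]{Ni}.

The proof in Section \ref{SectionMain} needs neither coarse structures, nor rigidity, nor the theorems of Johnson--Parrott and Ozawa. A Cartan subalgebra is diagonal in some orthonormal basis, and its normalizers are weighted partial permutation matrices. Averaging over signs shows that $\ell_2(X_n)$ is almost contained in the span of at most $|X_n|^2$ basis vectors. We write down explicit subspaces $W_n\subseteq\ell_2(X_n)$, of dimension about $|X_n|^{1/3}$, such that every direct sum of unitaries of the $W_n$ is quasi-local. By a union bound, some unitary of $W_n$ has small entries at all pairs of those basis vectors. It is then almost orthogonal to every normalizer, so the normalizers do not generate.

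The hypothesis that the subalgebra is isomorphic to $\ell_\infty$ is used only in the averaging step. In Section \ref{SectionGeneral}, which is not needed for Theorem \ref{ThmMain}, we remove this hypothesis and so solve \cite[Problem 1.2]{BSV}.

\begin{theorem}\label{ThmGeneral}
If $X$ is a coarse disjoint union of expander graphs, then $\cstql(X)$ has no Cartan subalgebra.
\end{theorem}

Several ingredients come from earlier work. Lemma \ref{LemmaBasis} is due to White and Willett, and Lemma \ref{LemmaLocal} takes the place of \cite[Lemma 2.5]{BSV}. The idea of obtaining quasi-local operators from subspaces of evenly spread vectors is Ozawa's, following \cite{LNSZ,KLVZ}. Random subspaces of large dimension were used for this purpose by Li, Zhang and Zhu (\cite{LZZ}). Our subspaces come instead from a quadratic Sidon set in the style of Erd\H{o}s and Tur\'an (\cite{ET}), through a classical fourth moment bound (see \cite{Ru}). The closest precedent for our last step is Nishikawa's \cite[Theorem B]{Ni}. There, random projections give quasi-local operators which, in the canonical basis, are not limits of matrices with boundedly many nonzero entries in each row and column. Finally, Claim \ref{ClaimZhang} and its proof are adapted from T.~Zhang's \cite[Lemma 4.2]{Zh}.

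\section{Expanders and Cartan copies of \texorpdfstring{$\ell_\infty$}{l-infinity}}\label{SectionMain}

Fix a coarse disjoint union $X=\bigsqcup_nX_n$ of expander graphs, and put $N_n=|X_n|$ and $P_n=\chi_{X_n}$. Since $[a,P_n]=(1-P_n)aP_n-P_na(1-P_n)$ and $d(X_n,X\setminus X_n)\to\infty$, we have
\begin{equation}\label{EqCommute}
\lim_{n\to\infty}\|[a,P_n]\|=0\quad\text{for every }a\in\cstql(X).
\end{equation}

The first lemma is known (see \cite[Theorem 2.6 and Proposition 2.7]{WW}). We include a proof to keep the note self-contained.

\begin{lemma}\label{LemmaBasis}
Let $A\subseteq\cstql(X)$ be a Cartan subalgebra with expectation $E$. There is an orthonormal basis $(e_y)_{y\in Y}$ of $\ell_2(X)$ in which
\begin{enumerate}
\item the elements of $A$ are diagonal, and $E(b)$ is the diagonal part of $b$;
\item each normalizer has at most one nonzero entry in each row and each column;
\item if $A\cong\ell_\infty$, then every bounded diagonal operator belongs to $A$.
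\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a character of $A$. On the compact operators, $\varphi\circ E=\tr(\rho\,\cdot)$ for some trace class operator $\rho$. For $a\in A$ and compact $b$ we have $\tr(a\rho b)=\varphi(E(ba))=\varphi(a)\tr(\rho b)$. Hence $a\rho=\varphi(a)\rho$, so the range of $\rho$ lies in a joint eigenspace of $A$. If $r$ were the projection onto a unit vector $\xi$ orthogonal to all joint eigenspaces, we would get $\varphi(E(r))=\langle\rho\xi,\xi\rangle=0$ for every $\varphi$, although $E$ is faithful. So $\ell_2(X)$ has an orthonormal basis $(e_y)_{y\in Y}$ of joint eigenvectors.

The projection $q_y$ onto $\C e_y$ is compact and commutes with $A$, so $q_y\in A$ by maximality. Thus $q_yE(b)q_y=E(q_ybq_y)=q_ybq_y$, which gives (1). If $v$ is a normalizer, then $vq_yv^*$ and $v^*q_yv$ are diagonal. So $ve_y$ and $v^*e_y$ are multiples of basis vectors, which gives (2). Finally, the $q_y$ are exactly the minimal projections of $A$. If $A\cong\ell_\infty$, there is therefore an isomorphism $\Phi\colon\ell_\infty(Y)\to A$ with $\Phi(1_{\{y\}})=q_y$ for all $y$. Then $\Phi(f)q_y=f(y)q_y$ for all $f$ and $y$, which gives (3).
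\end{proof}

Given $A$ and such a basis, we write $b_{yz}=\langle be_z,e_y\rangle$ for the entries of an operator $b$. Put
\[
Y_n=\{y\in Y\mid\|P_ne_y\|^2>1/N_n\},
\]
and let $Q_n$ be the projection onto the span of $(e_y)_{y\in Y_n}$. As $\sum_y\|P_ne_y\|^2=N_n$, we have $|Y_n|\leq N_n^2$.

\begin{lemma}\label{LemmaLocal}
If $A\cong\ell_\infty$, then $\|(1-Q_n)P_n\|\to0$.
\end{lemma}

\begin{proof}
Let $g$ be the random diagonal operator whose entries $g_{yy}$ are independent uniform signs. Since $P_n$ has finite rank, $gP_ng$ is a norm continuous function of the signs, and comparing entries shows that its mean is $E(P_n)$. Hence
\[
\|P_n-E(P_n)\|\leq\Ex\|P_n-gP_ng\|=\Ex\|[g,P_n]\|.
\]
Every value of $g$ belongs to $A$, so the right-hand side tends to $0$ by \eqref{EqCommute} and dominated convergence. The diagonal operator $E(P_n)$ has entries $\|P_ne_y\|^2$, so $\|(1-Q_n)E(P_n)\|\leq1/N_n$. The lemma follows.
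\end{proof}

Expansion is used only in the next lemma.

\begin{lemma}\label{LemmaSidon}
There are projections $p_n\leq P_n$ of rank $k_n=\lfloor(N_n/4)^{1/3}\rfloor$ such that $\bigoplus_na_n$ is quasi-local for all contractions $a_n=p_na_np_n$.
\end{lemma}

\begin{proof}
Write $N=N_n$ and $k=k_n$, and identify the set $X_n$ with $\Z/N\Z$ in any way. For $0\leq j<k$, consider the character
\[
f_j(x)=\exp\big(2\pi i(j+2kj^2)x/N\big).
\]
The frequency of $f_jf_l$ is $(j+l)+2k(j^2+l^2)$, which is less than $4k^3\leq N$. As $j+l<2k$, this frequency determines $j+l$ and $j^2+l^2$, and hence $\{j,l\}$. So the characters $f_jf_l$ with $j\leq l$ are distinct, and therefore orthogonal. In particular, the $f_j$ are distinct. Let $p_n$ be the projection onto their span.

If $\xi=\sum_jc_jf_j$ is a unit vector in $\ell_2(X_n)$, then $\sum_j|c_j|^2=1/N$. Expanding the pointwise square $\xi^2$ gives
\[
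\sum_x|\xi(x)|^4=\|\xi^2\|^2=N\Big(\sum_j|c_j|^4+4\sum_{j<l}|c_j|^2|c_l|^2\Big)\leq\frac2N.
\]
By Cauchy--Schwarz, $\|\chi_S\xi\|^4\leq2|S|/N$ for all $S\subseteq X_n$. That is,
\[
\|\chi_Sp_n\|\leq(2|S|/N)^{1/4}.
\]

Now let $r$ be a positive integer and let $S,T\subseteq X_n$ satisfy $d(S,T)>2r$. Their $r$-neighborhoods in $X_n$ are disjoint, so one of them has at most $N/2$ points. Applying expansion $r$ times gives $(1+h)^r\min\{|S|,|T|\}\leq N/2$. Therefore
\[
\|\chi_Sa_n\chi_T\|\leq\min\{\|\chi_Sp_n\|,\|\chi_Tp_n\|\}\leq(1+h)^{-r/4}.
\]
This bound does not depend on $n$, so it also holds for the block diagonal operator $\bigoplus_na_n$ and all $S,T\subseteq X$ with $d(S,T)>2r$.
\end{proof}

We also need the measure of a spherical cap. If $k\geq2$, $\xi,\eta\in\C^k$ are unit vectors and $u$ is a Haar random unitary of $\C^k$, then
\begin{equation}\label{EqCap}
\Prob\big(|\langle u\xi,\eta\rangle|^2>t\big)=(1-t)^{k-1}\quad\text{for }0<t<1.
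\end{equation}
Indeed, $u\xi$ is distributed as a normalized complex Gaussian vector. So $|\langle u\xi,\eta\rangle|^2$ is distributed as $\gamma_1/(\gamma_1+\dots+\gamma_k)$, where the $\gamma_j$ are independent exponential variables of mean $1$. Conditioning on $\gamma_2,\dots,\gamma_k$, the probability equals $\Ex\exp\big(-\frac t{1-t}(\gamma_2+\dots+\gamma_k)\big)=(1-t)^{k-1}$.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that $A\cong\ell_\infty$ is a Cartan subalgebra of $\cstql(X)$, and keep the notation above. Take a Haar random unitary $u_n$ of the range $W_n$ of $p_n$, and extend it by zero to $\ell_2(X)$. Its entries are $(u_n)_{yz}=\langle u_np_ne_z,p_ne_y\rangle$. By \eqref{EqCap}, for large $n$ the condition
\begin{equation}\label{EqSmall}
|(u_n)_{yz}|\leq k_n^{-1/4}\,\|p_ne_y\|\,\|p_ne_z\|\quad\text{for all }y,z\in Y_n
\end{equation}
fails with probability at most
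\[
|Y_n|^2\big(1-k_n^{-1/2}\big)^{k_n-1}\leq N_n^4\,e^{1-\sqrt{k_n}}.
\]
This tends to $0$, because $k_n\to\infty$ and $N_n<4(k_n+1)^3$. So we may fix $u_n$ satisfying \eqref{EqSmall} for all large $n$, and from now on we consider only these $n$. By Lemma \ref{LemmaSidon}, $u=\bigoplus_nu_n$ belongs to $\cstql(X)$.

Define functionals on $\cstql(X)$ by
\[
\tau_n(b)=\frac1{k_n}\tr(u_n^*b).
\]
They satisfy $\|\tau_n\|=\tau_n(u)=1$ and $\tau_n(b)=\tau_n(P_nbP_n)$. Let $v$ be a normalizer with $\|v\|\leq1$. By \eqref{EqSmall},
\[
|\tau_n(Q_nvQ_n)|\leq\frac1{k_n}\sum_{y,z\in Y_n}|(u_n)_{yz}|\,|v_{yz}|
\leq k_n^{-5/4}\sum_{v_{yz}\neq0}\frac{\|p_ne_y\|^2+\|p_ne_z\|^2}2.
\]
Each $y$ and each $z$ occurs at most once in the last sum, by Lemma \ref{LemmaBasis}(2). So this sum is at most $\sum_y\|p_ne_y\|^2=k_n$. Since $v-Q_nvQ_n=(1-Q_n)v+Q_nv(1-Q_n)$, we obtain
\[
|\tau_n(v)|\leq k_n^{-1/4}+2\|(1-Q_n)P_n\|,
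\]
which tends to $0$ by Lemma \ref{LemmaLocal}. The normalizers span a dense subspace and $\|\tau_n\|=1$, so $\tau_n(b)\to0$ for every $b\in\cstql(X)$. This contradicts $\tau_n(u)=1$.
\end{proof}

\begin{remark}
Lemma \ref{LemmaSidon} needs only the following property: for each $\delta>0$ there is $r>0$ such that $\min\{|S|,|T|\}\leq\delta|X_n|$ for all $n$ and all $S,T\subseteq X_n$ with $d(S,T)>r$. This property characterizes \emph{asymptotic expanders} (\cite{LNSZ}). So our proof covers these spaces, as does the proof in \cite{BSV}. The same is true of the next section.
\end{remark}

\section{Extension to arbitrary Cartan subalgebras}\label{SectionGeneral}

A general Cartan subalgebra need not contain the signs used in Lemma \ref{LemmaLocal}. We use random signs from $\ell_\infty(X)$ instead, and move them into the subalgebra with the conditional expectation.

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
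Suppose that $A\subseteq\cstql(X)$ is a Cartan subalgebra, and let $E$, $(e_y)_{y\in Y}$, $Y_n$ and $Q_n$ be as in Section \ref{SectionMain}. The proof of Theorem \ref{ThmMain} used $A\cong\ell_\infty$ only through Lemma \ref{LemmaLocal}. So it suffices to show that $\|(1-Q_n)P_n\|\to0$.

Let $s\in\ell_\infty(X)$ be the random function whose values $s(x)$ are independent uniform signs. As an operator, it has entries $s_{yz}=\sum_xs(x)e_z(x)\overline{e_y(x)}$, and these series converge absolutely. Put
\[
K(y,z)=\sum_{x\in X}|e_y(x)|^2|e_z(x)|^2.
\]
This is a nonnegative symmetric matrix whose rows sum to $1$, and
\begin{equation}\label{EqCov}
\Ex|s_{yz}|^2=\Ex(s_{yy}s_{zz})=K(y,z).
\end{equation}

\begin{claim}\label{ClaimZhang}
The number $c=\inf_yK(y,y)$ is positive.
\end{claim}

\begin{proof}
Let $F_y=\sum_z|s_{zy}|^4$. For summable scalars $\alpha_x$, expanding the fourth power gives $\Ex|\sum_xs(x)\alpha_x|^4\leq3(\sum_x|\alpha_x|^2)^2$. Also, $K(y,z)^2\leq K(y,y)K(z,z)\leq K(y,y)$ by Cauchy--Schwarz. Hence
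\[
\Ex F_y\leq3\sum_zK(y,z)^2\leq3\sup_zK(y,z)\leq3\sqrt{K(y,y)}.
\]
On the other hand, each value of $s$ is a unitary in $\cstql(X)$. It is thus within $1/2$ of a sum of $m$ normalizers, for some $m$ depending on $s$. By Lemma \ref{LemmaBasis}(2), each unit vector $se_y$ then has at least $3/4$ of its squared norm on $m$ coordinates. So $F_y\geq(3/4)^2/m$ for all $y$, by Cauchy--Schwarz. The function $\inf_yF_y$ is therefore positive everywhere, and it is measurable since $Y$ is countable. We conclude that $0<\Ex\inf_yF_y\leq3\sqrt c$.
\end{proof}

Let $g=E(s)\in A$, the diagonal self-adjoint contraction with entries $s_{yy}$. It is a strongly continuous function of the signs, so $gP_n$ and $P_ng$ are norm continuous. Let $D$ be the diagonal operator with entries $K(y,y)$, and let $b_n=\Ex(gP_ng)$. By \eqref{EqCov},
\[
DP_n=\Ex(g^2P_n)\quad\text{and}\quad(b_n)_{yz}=K(y,z)(P_n)_{yz}.
\]
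For $y\notin Y_n$ we have $|(P_n)_{yz}|\leq\|P_ne_y\|\leq N_n^{-1/2}$. So every row and every column of $(1-Q_n)b_n$ has $\ell_1$-norm at most $N_n^{-1/2}$, and the Schur test gives $\|(1-Q_n)b_n\|\leq N_n^{-1/2}$. Since $D\geq c$ and $D$ commutes with $Q_n$,
\begin{align*}
c\,\|(1-Q_n)P_n\|\leq\|(1-Q_n)DP_n\|&\leq N_n^{-1/2}+\|DP_n-b_n\|\\
&\leq N_n^{-1/2}+\Ex\|[g,P_n]\|.
\end{align*}
The right-hand side tends to $0$ by \eqref{EqCommute} and dominated convergence.
\end{proof}

\end{document}
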